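\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\df}{\mathrm{def}}

\title[Non-compact tracial boundaries]{The uniform McDuff property and non-compact tracial boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for a large class of trace simplices, the existence of uniformly tracially large order zero maps into the central sequence algebra can be tested on compact sets of extremal traces. The class contains every simplex whose representing measures vary countably continuously over the closure of the extreme boundary, and every non-empty Polish space is the extreme boundary of one of its members. A simple separable unital nuclear nonelementary $C^*$-algebra with such a trace simplex therefore has uniform property $\Gamma$ as soon as the compact subsets of its extreme boundary have property C. The boundary itself can fail to be $\sigma$-compact, and can be strongly infinite-dimensional.
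\end{abstract}

\maketitle

\section{Introduction}

\noindent
Much of the structure theory of nuclear $C^*$-algebras depends on making von Neumann algebraic arguments work for all traces at once. Let $A$ be a simple separable unital nuclear nonelementary $C^*$-algebra with traces. By Connes' theorem \cite{C}, each trace on $A$ generates a McDuff von Neumann algebra, and this gives approximately central order zero maps $M_k\to A$ which are almost unital in that trace. When one map can be made almost unital in every trace, $A$ is called uniformly McDuff. This property came to prominence in Matui and Sato's proof of $\Z$-stability from strict comparison \cite{MS}, and it implies the uniform property $\Gamma$ of \cite{CETWW}. The Toms--Winter conjecture, which motivated its study, is now a theorem \cite{EHSSTW,Th,OAI}. Without comparison, however, uniform property $\Gamma$ can fail, as Toms has shown \cite{T}. This leaves the following question.

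\begin{question}\label{Q}
For which metrisable Choquet simplices $\Delta$ is every simple separable unital nuclear nonelementary $C^*$-algebra $A$ with $T(A)\cong\Delta$ uniformly McDuff?
\end{question}

\noindent
Toms, White and Winter proved that it suffices for the extreme boundary $\partial_e\Delta$ to be compact and finite-dimensional \cite[Theorem 4.6]{TWW}; this was found independently by Kirchberg and R\o rdam \cite{KR} and by Sato \cite{S}. Evington and Schafhauser obtained a version for algebras whose tracial factors have property $\Gamma$ \cite{ES}. For non-compact boundaries, the closest earlier results are the $\Z$-stability theorems of Zhang \cite{Zh}, for finite-dimensional boundaries satisfying a tightness condition, and of Lin \cite{L}, for $\sigma$-compact countable-dimensional boundaries in the presence of stable rank one. Recent results of Vaccaro \cite{V} and of Kessinger and Toms \cite{KT} give uniform property $\Gamma$ from hypotheses on the algebra instead of the simplex.

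In this article we reduce the problem to compact sets of extremal traces, under a hypothesis which places no restriction on the topology of the boundary. Write $\mu_\tau$ for the probability measure on $\partial_e\Delta$ with barycentre $\tau$. Call a set $L\subset\Delta$ \emph{$\sigma$-tight} if one $\sigma$-compact subset of $\partial_e\Delta$ carries $\mu_\tau$ for all $\tau\in L$. Call $\Delta$ \emph{countably tight} if $\overline{\partial_e\Delta}$ is a countable union of $G_\delta$ sets, each of which has only $\sigma$-tight compact subsets. This is automatic for a $\sigma$-compact boundary. It also holds whenever $\overline{\partial_e\Delta}\setminus\partial_e\Delta$ is countable, and, more generally, whenever $\overline{\partial_e\Delta}$ can be divided into countably many arbitrary sets on each of which $\tau\mapsto\mu_\tau$ is continuous.

Our main result (Theorem \ref{T:Reduction}) is that \emph{a separable unital $C^*$-algebra with countably tight trace simplex is uniformly McDuff if and only if it is so over every compact set of extremal traces}. For the algebras of Question \ref{Q}, the latter condition holds if those compact sets have Haver's property C, and in particular if they are countable-dimensional (Theorem \ref{T:Main}). A construction of Haydon \cite{H} produces countably tight simplices with any non-empty Polish space as extreme boundary. Hence there are simplices as in Question \ref{Q} whose boundary is the Baire space $\N^\N$, and others whose boundary is strongly infinite-dimensional (Corollary \ref{C:Polish}). The reduction to compact sets is false for general simplices (Remark \ref{R:Toms}). We do not give a complete answer to Question \ref{Q}; see Remark \ref{R:Open}.

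The proof studies the family of compact sets of traces over which $A$ is uniformly McDuff. The first step is to patch together arbitrarily many almost commuting order zero maps, with tolerances fixed before their number is known. This deals with the compact subsets of an open neighbourhood of any countable union of sets in the family. What lies outside the neighbourhood is compact. If it too belongs to the family, it is handled by a second map, which need not commute with the first. Two maps are enough, by the colouring argument that is used in \cite{TWW} to pass from dimension zero to finite dimension. It follows that a compact set which is not in the family can be shrunk, staying outside the family, so as to miss any given $G_\delta$ set whose compact subsets are in it. Repeating this along a countable cover contradicts compactness.

Section \ref{Sect2} localises the notions of \cite{TWW} to a compact set of traces. The patching lemma (Lemma \ref{L:Patch}) and its direct consequences are in Section \ref{Sect3}. Section \ref{Sect4} contains the passage to $G_\delta$ covers, the examples of countably tight simplices and the main theorems.

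\section{Order zero maps which are large on a set of traces}\label{Sect2}

\noindent
Throughout, $A$ is a separable unital $C^*$-algebra with non-empty tracial state space $T(A)$. Thus $T(A)$ is a metrisable Choquet simplex, and $\partial_eT(A)$ is a $G_\delta$ subset of it. For a completely positive contractive (cpc) map $\phi:M_k\to B$ and a set $S\subset B$, put
$$
\|[\phi,S]\|=\sup\{\|[\phi(x),s]\|:\|x\|\leq 1,\ s\in S\}.
$$
We write $\|[\phi,b]\|$ when $S=\{b\}$, and $\|[\phi,\psi]\|$ when $S$ is the image of the unit ball under another such map $\psi$. Let $\df(\phi)$ be the supremum of $\|\phi(x)\phi(y)\|$ over orthogonal positive contractions $x,y\in M_k$, so that $\phi$ has order zero precisely when $\df(\phi)=0$.

By \cite{WZ}, cpc order zero maps $\phi:M_k\to B$ correspond to $^*$-homomorphisms $C_0(0,1]\otimes M_k\to B$; the image of $f\otimes x$ is written $f(\phi)(x)$. The composition of a cpc order zero map with a positive tracial functional is tracial. Since cones over matrix algebras are projective \cite{Lo}, cpc order zero maps on $M_k$ lift along surjective $^*$-homomorphisms. Applying this to $\prod B_n\to\prod B_n/\bigoplus B_n$, for a putative sequence of counterexamples, gives the following standard fact.

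\begin{lemma}\label{L:Stable}
For $k\in\N$ and $\eps>0$ there is $\theta>0$ such that every cpc map $\Psi$ from $M_k$ to a $C^*$-algebra with $\df(\Psi)\leq\theta$ is within $\eps$ in norm of a cpc order zero map.
\end{lemma}

Regard $A$ as a subalgebra of $A_\infty=\ell^\infty(A)/c_0(A)$. For a compact set $L\subset T(A)$, let $T_\infty(L)$ consist of the traces $[(x_n)]\mapsto\lim_{n\to\omega}\tau_n(x_n)$ on $A_\infty$, where $\tau_n\in L$ and $\omega$ is a free ultrafilter. Note that
\begin{equation}\label{E:Union}
T_\infty(L_1\cup L_2)=T_\infty(L_1)\cup T_\infty(L_2).
\end{equation}
As in \cite[Definition 2.2]{TWW}, a cpc order zero map $\Phi:M_k\to A_\infty$ is \emph{uniformly tracially large} if $\tau(\Phi(1))=1$ for all $\tau\in T_\infty(T(A))$.

\begin{definition}
A compact set $L\subset T(A)$ is a \emph{McDuff set} if, for all $k\geq2$, finite $\F\subset A$ and $\eps>0$, there is a cpc order zero map $\phi:M_k\to A$ with
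$$
\|[\phi,\F]\|<\eps,\qquad \tau(\phi(1))>1-\eps\quad(\tau\in L).
$$
\end{definition}

It is enough to consider sets $\F$ of contractions and $\eps<1$, and we always do so. The empty set is a McDuff set, as is the closed convex hull of any McDuff set.

\begin{lemma}\label{L:Seq}
For a non-empty compact set $L\subset T(A)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is a McDuff set;
\item for each $k$ and each separable $X\subset A_\infty$, there is a cpc order zero map $\Phi:M_k\to A_\infty\cap A'\cap X'$ with $\tau(\Phi(1))=1$ for all $\tau\in T_\infty(L)$;
\item for each $k$, finite $\F\subset A$ and $\eps>0$, there is a cpc order zero map $\Phi:M_k\to A_\infty$ with $\|[\Phi,\F]\|\leq\eps$ and $\tau(\Phi(1))\geq1-\eps$ for all $\tau\in T_\infty(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). Lift the terms of a dense sequence in $C^*(A,X)$ to $\ell^\infty(A)$, and let $\F_n$ consist of the $n$-th entries of the first $n$ lifts. Maps $\phi_n$ chosen for $\F_n$ and tolerance $1/n$ induce a map as in (ii). We refer to this procedure as the \emph{diagonal argument}. Clearly (ii) implies (iii). Given $\Phi$ as in (iii), lift it to a sequence $(\phi_n)$ of cpc order zero maps into $A$. The unit ball of $M_k$ is compact, so $\limsup_n\|[\phi_n,\F]\|\leq\eps$. Also $\liminf_n\min_{\tau\in L}\tau(\phi_n(1))\geq1-\eps$, since this lower limit is the value at $\Phi(1)$ of a trace in $T_\infty(L)$. This gives (i).
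\end{proof}

In particular, $T(A)$ is a McDuff set if and only if there are uniformly tracially large cpc order zero maps $\Phi:M_k\to A_\infty\cap A'$ for all $k$. In that case the elements $\Phi(e_{ii})$ witness uniform property $\Gamma$ in the sense of \cite[Definition 2.1]{CETWW}.

The next two lemmas are versions of \cite[Lemmas 2.9, 3.3 and 3.4]{TWW}. We include proofs, by the quasicentral approximate unit method of \cite{KR}, since $A$ is not assumed to be simple or nuclear. Here $\mathcal R$ is the hyperfinite II$_1$ factor.

\begin{lemma}[cf.\ \cite{KR}]\label{L:Point}
If $\tau\in T(A)$ and $\pi_\tau(A)''\cong\pi_\tau(A)''\,\overline\otimes\,\mathcal R$, then $\{\tau\}$ is a McDuff set. This holds for every $\tau\in T(A)$ if $A$ is nuclear and has no non-zero finite-dimensional representations.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of those $[(x_n)]\in A_\infty$ with $\tau(x_n^*x_n)\to0$. The hypothesis and Kaplansky's density theorem give a unital $^*$-homomorphism $M_k\to A_\infty/J$ commuting with the image of $A$. Lift it to a cpc order zero map $\phi:M_k\to A_\infty$. As $u$ runs through an approximate unit of $J$ which is quasicentral in $A_\infty$, the cpc maps $\Psi_u=(1-u)\phi(\cdot)(1-u)$ satisfy $\df(\Psi_u)\to0$ and $\|[\Psi_u,a]\|\to0$ for $a\in A$. Moreover $1-\Psi_u(1)\in J$, and the traces in $T_\infty(\{\tau\})$ vanish on $J$. Now apply Lemma \ref{L:Stable} and Lemma \ref{L:Seq}(iii).

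Under the assumptions of the last sentence of the statement, $\pi_\tau(A)''$ is injective and of type II$_1$ with separable predual, so it absorbs $\mathcal R$ by \cite{C}.
\end{proof}

We need two classical facts about affine functions. A continuous real function on a compact subset of the extreme boundary of a simplex has a continuous affine extension of the same norm \cite[Theorem II.3.12]{A}. Secondly, for a continuous affine $f:T(A)\to\mathbb R$ and $\eps>0$, there is a self-adjoint $a\in A$ with $\|a\|\leq\|f\|+\eps$ and $\tau(a)=f(\tau)$ for all $\tau\in T(A)$ (\cite{CP}; see \cite[Proposition 2.1]{CGSTW}).

\begin{lemma}\label{L:Sep}
Let $K_1,\dots,K_l$ be pairwise disjoint non-empty compact subsets of $\partial_eT(A)$, and let $X\subset A_\infty$ be separable. There are pairwise orthogonal positive contractions $z_1,\dots,z_l\in A_\infty\cap A'\cap X'$ with $\tau(z_i)=1$ for all $\tau\in T_\infty(K_i)$.
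\end{lemma}

\begin{proof}
Put $K=\bigcup_iK_i$. Applied to the function which is $1$ on $K_i$ and $-1$ on $K\setminus K_i$, the two facts give a self-adjoint contraction $a_i\in A_\infty$ with trace $1$ on $T_\infty(K_i)$ and $-1$ on $T_\infty(K\setminus K_i)$. Then $y=\sum_i i(1+a_i)/2$ has $\pi_\tau(y)=i1$ for $\tau\in T_\infty(K_i)$. By (\ref{E:Union}), $y$ is central modulo the ideal $J=\bigcap_{\tau\in T_\infty(K)}\ker\pi_\tau$.

Given a finite set $\F\subset A$ and $\eps>0$, a suitable member $u$ of a quasicentral approximate unit of $J$ has $\|[(1-u)y(1-u),a]\|<\eps$ for $a\in\F$. A sufficiently late entry of a self-adjoint lift of $(1-u)y(1-u)$ is then an element $b\in A$ with $\|b\|\leq\|y\|$, $\|[b,a]\|<\eps$ for $a\in\F$, and $\tau((b-i)^2)<\eps$ for all $i$ and $\tau\in K_i$. The diagonal argument produces a self-adjoint $b\in A_\infty\cap A'\cap X'$ with $\pi_\tau(b)=i1$ for $\tau\in T_\infty(K_i)$. Take $z_i=f_i(b)$, where the continuous functions $f_i:\mathbb R\to[0,1]$ have disjoint supports and $f_i(i)=1$.
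\end{proof}

\section{Patching sequences of order zero maps}\label{Sect3}

\noindent
Our aim in this section is Lemma \ref{L:Patch}, which replaces a finite list of almost commuting order zero maps by one map that is, in each trace, nearly as large as the largest of them. We first use a spare matrix factor to make each map look like a $^*$-homomorphism in all traces, including those in which it is not large. The device is the usual staircase which approximates a function by a rank.

For $r\geq2$ and $1\leq j\leq r$, define $g_j\in C_0(0,1]$ by $g_j(t)=\min(1,(rt-j+1)_+)$. Then $g_jg_{j+1}=g_{j+1}$ and $\sum_{j=1}^rg_j(t)=rt$. Given a cpc order zero map $\phi$ from $M_k\otimes M_r$ to a unital $C^*$-algebra $B$, set
\begin{equation}\label{E:Stair}
e=\sum_{j=1}^rg_j(\phi)(1\otimes e_{jj}),\qquad
\psi(x)=\sum_{j=1}^{r-1}g_{j+1}(\phi)(x\otimes e_{jj}),
\end{equation}
and $s=(1-e)^{1/2}$.

\begin{lemma}\label{L:Stair}
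With this notation:
\begin{enumerate}[(i)]
\item $\psi:M_k\to B$ is cpc and order zero, $\psi(1)\leq e\leq1$, and $s\psi(x)=\psi(x)s=0$ for all $x\in M_k$;
\item every positive tracial functional $\sigma$ on $C^*(1,\phi(M_k\otimes M_r))$ satisfies $\sigma(e)=\sigma(\phi(1))$ and $\sigma(e-\psi(1))\leq\sigma(1)/r$;
\item for $\delta>0$ there is $\eta(k,r,\delta)>0$, independent of $B$ and $\phi$, such that every contraction $b\in B$ with $\|[\phi,b]\|\leq\eta(k,r,\delta)$ has $\|[\psi,b]\|\leq\delta$ and $\|[s,b]\|\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summands in each formula of (\ref{E:Stair}) are pairwise orthogonal, and $g_jg_{j+1}=g_{j+1}$ gives $e\psi(x)=\psi(x)e=\psi(x)$. This proves (i). As $\sigma\circ g_j(\phi)$ is tracial, its value at each $1\otimes e_{ii}$ is $\sigma(g_j(\phi(1)))/r$. Summing gives $\sigma(e)=\sigma(\phi(1))$ and $\sigma(e-\psi(1))=\sigma(g_1(\phi(1)))/r$, and so (ii) holds. Finally, $s$ and the values of $\psi$ on the matrix units are the images of finitely many fixed elements of the unitisation of $C_0(0,1]\otimes M_k\otimes M_r$. Approximating these by polynomials in the generators $\mathrm{id}_{(0,1]}\otimes x$ gives (iii).
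\end{proof}

The essential feature of the next lemma is that the tolerances do not depend on $N$.

\begin{lemma}\label{L:Patch}
Given $k\geq2$ and $\eps>0$, there are integers $r_n\geq2$ and reals $\eta_n>0$, for $n\in\N$, with the following property. Let $B$ be a unital $C^*$-algebra, $\F\subset B$ a set of contractions and $N\in\N$. Let $\phi_n:M_k\otimes M_{r_n}\to B$, $1\leq n\leq N$, be cpc order zero maps with
\begin{equation}\label{E:Tol}
\|[\phi_n,\F]\|\leq\eta_n,\qquad\|[\phi_n,\phi_l]\|\leq\eta_n\quad(l<n).
\end{equation}
Then there is a cpc order zero map $\Phi:M_k\to B$ such that $\|[\Phi,\F]\|\leq\eps$ and
\begin{equation}\label{E:Max}
\tau(\Phi(1))\geq\max_{n\leq N}\tau(\phi_n(1))-\eps,\qquad\tau\in T(B).
\end{equation}
If the ranges of the $\phi_n$ commute with each other, then also
\begin{equation}\label{E:Prod}
\tau(1-\Phi(1))\leq\tau\Big(\prod_{n=1}^N(1-\phi_n(1))\Big)+\eps,\qquad\tau\in T(B).
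\end{equation}
\end{lemma}

\begin{proof}
Take $\theta$ from Lemma \ref{L:Stable} for $k$ and $\eps/4$. Choose $r_n\geq2$ and $\delta_n>0$ with
$$
\sum_n\frac1{r_n}\leq\frac\eps2,\qquad 6\sum_nn\delta_n\leq\min(\theta,\eps).
$$
Using Lemma \ref{L:Stair}(iii), put $\eta_n'=\eta(k,r_n,\delta_n)$, and let $\eta_n$ be the least of $\eta_n'$ and the numbers $\eta(k,r_l,\eta_n')$ for $l<n$.

Given maps $\phi_n$ as in the statement, let $e_n,\psi_n,s_n$ be associated to $\phi_n$ by (\ref{E:Stair}). For $l<n$, Lemma \ref{L:Stair}(iii) for $\phi_l$ shows that $\|[\phi_n,s_l]\|\leq\eta_n'$. The same statement for $\phi_n$ then gives
\begin{equation}\label{E:Comm1}
\|[\psi_n,b]\|\leq\delta_n,\quad\|[s_n,b]\|\leq\delta_n,\qquad b\in\F\cup\{s_1,\dots,s_{n-1}\}.
\end{equation}
Define completely positive maps by $\Psi_{N+1}=0$ and
$$
\Psi_n(x)=\psi_n(x)+s_n\Psi_{n+1}(x)s_n,\qquad n=N,\dots,1.
$$
Inductively $\Psi_n(1)\leq e_n+s_n^2=1$, so these maps are contractive. Downward induction using (\ref{E:Comm1}) gives
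\begin{equation}\label{E:Comm2}
\|[\Psi_n,b]\|\leq3\sum_{j\geq n}\delta_j,\qquad b\in\F\cup\{s_1,\dots,s_{n-1}\}.
\end{equation}
For orthogonal positive contractions $x,y\in M_k$, Lemma \ref{L:Stair}(i) shows that
$$
\Psi_n(x)\Psi_n(y)=s_n\Psi_{n+1}(x)s_n^2\Psi_{n+1}(y)s_n.
$$
By (\ref{E:Comm2}), $\df(\Psi_n)\leq\df(\Psi_{n+1})+6\sum_{j>n}\delta_j$. Hence $\df(\Psi_1)\leq\theta$, and there is a cpc order zero map $\Phi$ within $\eps/4$ of $\Psi_1$. Since $\|[\Psi_1,\F]\|\leq\eps/2$, we have $\|[\Phi,\F]\|\leq\eps$.

For the trace estimates, put $w_0=1$ and $w_n=s_n\cdots s_1$. Iterating the identity
$$
1-\Psi_n(1)=(e_n-\psi_n(1))+s_n(1-\Psi_{n+1}(1))s_n
$$
gives
$$
1-\Psi_1(1)=\sum_{n=1}^Nw_{n-1}^*(e_n-\psi_n(1))w_{n-1}+w_N^*w_N.
$$
By Lemma \ref{L:Stair}(ii), $\tau(1-\Phi(1))\leq\tau(w_N^*w_N)+\eps$ for $\tau\in T(B)$. As $w_N$ is a product of contractions, one of which is $s_n$, we have
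$$
\tau(w_N^*w_N)\leq\tau(s_n^2)=1-\tau(\phi_n(1))
$$
for each $n$. This proves (\ref{E:Max}).

If the ranges commute, then $w_N^*w_N=\prod_n(1-e_n)$. Replace $e_n$ by $\phi_n(1)$ in this product, one factor at a time. This does not change the trace, by Lemma \ref{L:Stair}(ii) for $\sigma=\tau(b\,\cdot)$, where $b$ is the product of the other factors. Thus (\ref{E:Prod}) holds.
\end{proof}

Taking $N=2$ shows that the union of two McDuff sets is a McDuff set: choose $\phi_1$ large on the first set, and then $\phi_2$ large on the second and almost commuting with the images of the matrix units under $\phi_1$. For countable unions we have the following statement. It will matter that $O$ is chosen before $C$.

\begin{lemma}\label{L:Open}
Let $L_1,L_2,\dots$ be McDuff sets, and fix $k\geq2$, a finite set $\F\subset A$ and $\eps>0$. There is an open set $O\subset T(A)$ such that:
\begin{enumerate}[(i)]
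\item $O$ contains the barycentre of every Borel probability measure carried by $\bigcup_nL_n$, and so contains each $L_n$;
\item for every compact $C\subset O$ there is a cpc order zero map $\phi:M_k\to A$ with $\|[\phi,\F]\|<\eps$ and $\tau(\phi(1))>1-\eps$ for all $\tau\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the $L_n$ increase. Take $r_n$ and $\eta_n$ from Lemma \ref{L:Patch} for $k$ and $\eps/3$. Recursively choose cpc order zero maps $\phi_n:M_k\otimes M_{r_n}\to A$ satisfying (\ref{E:Tol}) and $\tau(\phi_n(1))>1-\eps/3$ for $\tau\in L_n$. Put
$$
O_n=\{\tau\in T(A):\tau(\phi_n(1))>1-2\eps/3\},\qquad O=\bigcup_nO_n.
$$
If $\tau$ is the barycentre of a measure $\nu$ as in (i), then $\tau(\phi_n(1))\geq(1-\eps/3)\nu(L_n)$ and $\nu(L_n)\to1$, so $\tau\in O$. A compact subset of $O$ lies in $O_1\cup\dots\cup O_N$ for some $N$, and so (ii) follows from (\ref{E:Max}).
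\end{proof}

\begin{corollary}\label{C:Tight}
If every compact subset of $\partial_eT(A)$ is a McDuff set, then so is every $\sigma$-tight compact subset of $T(A)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:Open} to compact subsets of $\partial_eT(A)$ whose union carries all the representing measures concerned.
\end{proof}

A space $K$ has \emph{property C} if, for every sequence $(\mathcal U_n)$ of open covers, there are families $\mathcal V_n$ of pairwise disjoint open sets such that each member of $\mathcal V_n$ lies in a member of $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ covers $K$. Among separable metrisable spaces, every countable union of finite-dimensional subspaces has property C, and no strongly infinite-dimensional space does \cite{AG}. Lemma \ref{L:Patch} lets us run the colouring argument of \cite[Lemma 3.5]{TWW} without a bound on the number of colours.

\begin{proposition}\label{P:C}
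Let $K\subset\partial_eT(A)$ be compact with property C. If $\{\tau\}$ is a McDuff set for each $\tau\in K$, then $K$ is a McDuff set.
\end{proposition}

\begin{proof}
Fix $k,\F,\eps$ and take $r_n,\eta_n$ from Lemma \ref{L:Patch}. By the hypothesis and compactness, we can recursively choose finite families $\mathcal E_n$ of cpc order zero maps $M_k\otimes M_{r_n}\to A$ such that
\begin{itemize}
\item $\|[\phi,\F]\|\leq\eta_n$ and $\|[\phi,\phi']\|\leq\eta_n$ for $\phi\in\mathcal E_n$ and $\phi'\in\bigcup_{l<n}\mathcal E_l$;
\item the open sets $U_\phi=\{\tau\in K:\tau(\phi(1))>1-\eps\}$, for $\phi\in\mathcal E_n$, cover $K$.
\end{itemize}
Apply property C to these covers, pass to a finite subcover, and shrink it to a closed cover. We obtain a finite cover of $K$ by non-empty compact sets $K_{n,i}$, with $n\leq N$, which are pairwise disjoint for each fixed $n$, and maps $\phi_{n,i}\in\mathcal E_n$ with $K_{n,i}\subset U_{\phi_{n,i}}$.

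For $n=1,\dots,N$ in turn, apply Lemma \ref{L:Sep} to $(K_{n,i})_i$, obtaining elements $z_{n,i}\in A_\infty\cap A'$ which commute with those already chosen. Put $\phi_n=\sum_iz_{n,i}\phi_{n,i}$, an empty sum being zero. This is a cpc order zero map into $A_\infty$. We have
$$
[\phi_n(x),\phi_l(y)]=\sum_{i,j}z_{n,i}z_{l,j}[\phi_{n,i}(x),\phi_{l,j}(y)].
$$
The coefficients $z_{n,i}z_{l,j}$ are pairwise orthogonal positive contractions commuting with $A$, so $\|[\phi_n,\phi_l]\|\leq\eta_n$ for $l<n$. Similarly $\|[\phi_n,\F]\|\leq\eta_n$. By (\ref{E:Union}), each $\tau\in T_\infty(K)$ lies in some $T_\infty(K_{n,i})$, and then
$$
\tau(\phi_n(1))\geq\tau(z_{n,i}\phi_{n,i}(1))=\tau(\phi_{n,i}(1))\geq1-\eps.
$$
Lemma \ref{L:Patch} gives a cpc order zero map $\Phi:M_k\to A_\infty$ with $\|[\Phi,\F]\|\leq\eps$ and $\tau(\Phi(1))\geq1-2\eps$ on $T_\infty(K)$. Lemma \ref{L:Seq} completes the proof.
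\end{proof}

\section{Non-compact extreme boundaries}\label{Sect4}

\noindent
Countable unions of compact sets cannot exhaust a general extreme boundary, so we now turn to $G_\delta$ sets. The first step is to allow two maps with no commutation relation between them. The construction of $d^{(0)}$ and $d^{(1)}$ below comes from \cite[Lemma 4.3 and Proposition 4.4]{TWW}, which follow \cite{W}. The estimate (\ref{E:Prod}) replaces the geometric series argument used there.

\begin{lemma}\label{L:Two}
Let $L\subset T(A)$ be compact. Suppose that for all $k\geq2$, finite $\F\subset A$ and $\eps>0$ there are cpc order zero maps $\phi^{(0)},\phi^{(1)}:M_k\to A$ with $\|[\phi^{(i)},\F]\|<\eps$ for $i=0,1$ and
$$
\max_{i=0,1}\tau(\phi^{(i)}(1))>1-\eps,\qquad\tau\in L.
$$
Then $L$ is a McDuff set.
\end{lemma}

\begin{proof}
Assume $L\neq\emptyset$. Let $X$ denote any separable $C^*$-algebra with $A\subset X\subset A_\infty$. For any $m\geq2$, the diagonal argument gives cpc order zero maps $\phi^{(0)},\phi^{(1)}:M_m\to A_\infty\cap X'$ such that each $\tau\in T_\infty(L)$ has $\tau(\phi^{(i)}(1))=1$ for at least one $i$; the ultrafilter defining $\tau$ selects the index. For this $i$ we have $\tau(\phi^{(i)}(1)b)=\tau(b)$ for all $b\in A_\infty$, and so
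\begin{equation}\label{E:Sum}
\sum_{i=0}^1\tau(\phi^{(i)}(1)b)\geq\tau(b),\qquad b\in X_+,\ \tau\in T_\infty(L).
\end{equation}

Take $m=4$, and put
$$
a=\phi^{(0)}(e_{11})+\phi^{(1)}(e_{11}),\qquad d^{(0)}=\tfrac12(a-\tfrac18)_+,\qquad d^{(1)}=(1-8a)_+.
$$
Then $d^{(0)}$ and $d^{(1)}$ are orthogonal positive contractions in $A_\infty\cap X'$. For $b\in X_+$ and $\tau\in T_\infty(L)$, the functional $\sigma=\tau(b\,\cdot)$ is positive and tracial on $A_\infty\cap X'$. By (\ref{E:Sum}), $\sigma(a)\geq\sigma(1)/4$, whence $\sigma(d^{(0)})\geq\sigma(1)/16$. Subadditivity of the rank function of $\sigma$ gives
$$
\sigma(1-d^{(1)})\leq\lim_{l\to\infty}\sigma(a^{1/l})\leq\sum_{i=0}^1\lim_{l\to\infty}\sigma\big((\phi^{(i)})^{1/l}(e_{11})\big)\leq\frac{\sigma(1)}2.
$$
Thus
\begin{equation}\label{E:d}
\tau(d^{(i)}b)\geq\tfrac1{16}\tau(b),\qquad i=0,1,\ b\in X_+,\ \tau\in T_\infty(L).
\end{equation}

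Now let $m$ and $X$ be arbitrary, and choose maps $\phi^{(0)},\phi^{(1)}$ on $M_m$ satisfying (\ref{E:Sum}). Choose $d^{(0)},d^{(1)}$ as in (\ref{E:d}) for the larger algebra generated by $X$ and the ranges of these two maps. Then $\phi=d^{(0)}\phi^{(0)}+d^{(1)}\phi^{(1)}$ is a cpc order zero map $M_m\to A_\infty\cap X'$, and
\begin{equation}\label{E:16}
\tau(\phi(1)b)\geq\tfrac1{16}\sum_{i=0}^1\tau(\phi^{(i)}(1)b)\geq\tfrac1{16}\tau(b)
\end{equation}
for $b\in X_+$ and $\tau\in T_\infty(L)$.

Finally, fix $k,\F,\eps$ and take $r_n$ from Lemma \ref{L:Patch}. Recursively choose $\phi_n$ on $M_k\otimes M_{r_n}$ as in (\ref{E:16}), with $X$ generated by $A$ and the ranges of $\phi_1,\dots,\phi_{n-1}$. The ranges commute with $A$ and with each other, and
$$
\tau\Big(\prod_{n=1}^N(1-\phi_n(1))\Big)\leq\Big(\frac{15}{16}\Big)^N,\qquad\tau\in T_\infty(L).
$$
For large $N$, (\ref{E:Prod}) gives a cpc order zero map $\Phi:M_k\to A_\infty$ with $\|[\Phi,\F]\|\leq\eps$ and $\tau(\Phi(1))\geq1-2\eps$ on $T_\infty(L)$. Apply Lemma \ref{L:Seq}.
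\end{proof}

In the language of Kechris, Louveau and Woodin \cite{KLW}, the claim in the next proof says that the McDuff sets form a calibrated $\sigma$-ideal of compact sets. The pattern of covering a $\sigma$-compact part first and a compact remainder afterwards is familiar from infinite-dimensional topology; compare \cite{P}.

\begin{proposition}\label{P:Gdelta}
Suppose that a compact set $L\subset T(A)$ is the union of $G_\delta$ sets $G_1,G_2,\dots$, and that every compact subset of each $G_n$ is a McDuff set. Then $L$ is a McDuff set.
\end{proposition}

\begin{proof}
Let $L'\subset L$ be compact and $n\in\N$. We claim that if every compact subset of $L'\setminus G_n$ is a McDuff set, then so is $L'$.

Fix $k,\F,\eps$. The set $L'\setminus G_n$ is $\sigma$-compact, hence a countable union of McDuff sets. Let $O\supset L'\setminus G_n$ be the open set given by Lemma \ref{L:Open}. Then $L'\setminus O$ is a compact subset of $G_n$. So there is a cpc order zero map $\phi^{(0)}:M_k\to A$ with $\|[\phi^{(0)},\F]\|<\eps$ and $\tau(\phi^{(0)}(1))>1-\eps$ for $\tau\in L'\setminus O$. The set
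$$
C=\{\tau\in L':\tau(\phi^{(0)}(1))\leq1-\eps\}
$$
is a compact subset of $O$. Lemma \ref{L:Open}(ii) supplies a cpc order zero map $\phi^{(1)}:M_k\to A$ with $\|[\phi^{(1)},\F]\|<\eps$ and $\tau(\phi^{(1)}(1))>1-\eps$ for $\tau\in C$. The claim follows from Lemma \ref{L:Two}.

If $L$ were not a McDuff set, the claim would give compact sets $L\supset L_1\supset L_2\supset\cdots$, none of them a McDuff set, with $L_n\cap G_n=\emptyset$. Each $L_n$ is non-empty, so they have a common point. This point of $L$ lies in no $G_n$, a contradiction.
\end{proof}

Before drawing the conclusions, we show that countably tight simplices are plentiful. For a Polish space $P$, give the space $\Prob(P)$ of Borel probability measures the topology of weak convergence, which is again Polish. A map is \emph{countably continuous} if its domain is a countable union of sets on each of which its restriction is continuous.

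\begin{proposition}\label{P:Criteria}
A metrisable Choquet simplex $\Delta$ is countably tight in each of the following cases:
\begin{enumerate}[(i)]
\item $\overline{\partial_e\Delta}\setminus\partial_e\Delta$ is $\sigma$-tight, as happens if it is countable or if $\partial_e\Delta$ is $\sigma$-compact;
\item the map $\overline{\partial_e\Delta}\to\Prob(\partial_e\Delta)$, $\tau\mapsto\mu_\tau$, is countably continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), $\partial_e\Delta$ is a $G_\delta$ set whose compact subsets are $\sigma$-tight, and its complement in $\overline{\partial_e\Delta}$ is a countable union of closed sets. Countable sets are $\sigma$-tight because each $\mu_\tau$ is inner regular.

For (ii), suppose that $\mu$ is continuous on $Y\subset\overline{\partial_e\Delta}$. By Kuratowski's extension theorem \cite[Theorem 3.8]{K}, $\mu|_Y$ extends to a continuous map $\nu:G\to\Prob(\partial_e\Delta)$ on a $G_\delta$ set with $Y\subset G\subset\overline Y$. The barycentre map is continuous, so $\nu_\tau$ has barycentre $\tau$, and hence $\nu_\tau=\mu_\tau$, for all $\tau\in G$. If $L\subset G$ is compact, then $\{\mu_\tau:\tau\in L\}$ is therefore compact in $\Prob(\partial_e\Delta)$. By Prokhorov's theorem there are compact sets $C_j\subset\partial_e\Delta$ with $\mu_\tau(C_j)>1-1/j$ for all $\tau\in L$. So $L$ is $\sigma$-tight.
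\end{proof}

\begin{remark}
For a concrete example, let $\Delta$ be the simplex of invariant measures of the map $(x,y)\mapsto(x,x+y)$ on $(\mathbb R/\mathbb Z)^2$, and let $m_x$ be Lebesgue measure on the circle over $x$. The extreme points are the $m_x$ with $x$ irrational, together with the measures on periodic orbits. The only other points of $\overline{\partial_e\Delta}$ are the $m_x$ with $x$ rational. Thus (i) and (ii) both hold. The boundary contains a closed copy of the irrationals, so it is not $\sigma$-compact.

For the product action of $\mathbb Z^2$ on two copies of this torus, the extreme boundary is $\partial_e\Delta\times\partial_e\Delta$ and $\mu_{\tau\otimes\sigma}=\mu_\tau\otimes\mu_\sigma$. Here (ii) still holds. Condition (i) fails, since a set carrying $\mu_{m_0}\otimes\delta_\sigma$ for all $\sigma\in\partial_e\Delta$ projects onto $\partial_e\Delta$.
\end{remark}

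The simplices in the next proposition are those constructed by Haydon \cite{H}. We give the argument, since we need to know their representing measures.

\begin{proposition}[after Haydon]\label{P:Haydon}
Every non-empty Polish space $P$ is homeomorphic to the extreme boundary of a countably tight metrisable Choquet simplex.
\end{proposition}

\begin{proof}
Embed $P$ densely in a compact metric space $Y$, and write $P=\bigcap_nU_n$ with $Y=U_1\supset U_2\supset\cdots$ open. The sets $R_n=U_n\setminus U_{n+1}$ are locally compact and partition $Y\setminus P$. On each $R_n$, choose a countable locally finite partition of unity by non-zero functions in $C_c(R_n)$. Using an exhaustion by compact sets, arrange that the supports have diameter at most $1/n$, and that only finitely many have diameter above any given positive number. List all these functions as $(h_j)$, extended by zero to Borel functions on $Y$, and let $Z_j$ be their compact supports. Then $\sum_jh_j$ is the indicator function of $Y\setminus P$, and $\operatorname{diam}Z_j\to0$ if the list is infinite. Choose points $x_j\neq y_j$ of $P$ within $1/j$ of $Z_j$, and put $\nu_j=(\delta_{x_j}+\delta_{y_j})/2$.

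On the space $M(Y)$ of finite signed measures, define
$$
\gamma\lambda=\lambda|_P+\sum_j\lambda(h_j)\nu_j.
$$
This is a positive, mass preserving projection onto the measures carried by $P$. We claim that $\ker\gamma$ is weak$^*$-closed. By the Krein--\v Smulian theorem, it suffices to consider a weak$^*$-convergent sequence $\lambda_i\to\lambda$ with $\gamma\lambda_i=0$ and $\|\lambda_i\|\leq1$. After passing to a subsequence, $\lambda_i|_{R_n}$ converges weak$^*$ in $C_0(R_n)^*$ to some $\rho_n$, for each $n$. Then $\sum_n\|\rho_n\|\leq1$; put $\rho=\sum_n\rho_n$. For $f\in C(Y)$,
$$
\lambda_i(f)=(\lambda_i-\gamma\lambda_i)(f)=\sum_j\lambda_i\big(h_j\cdot(f-\nu_j(f))\big).
$$
Each summand converges to the corresponding expression for $\rho$. The sum over $j>J$ is bounded in modulus by $\sup_{j>J}\sup_{Z_j}|f-\nu_j(f)|$, which is independent of $i$ and tends to zero as $J\to\infty$. Hence $\lambda=\rho-\gamma\rho\in\ker\gamma$, proving the claim.

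Let $\Delta$ be the image of $\Prob(Y)$ in the Hausdorff locally convex space $M(Y)/\ker\gamma$. It is compact, convex and metrisable, and $\gamma$ induces an affine bijection of $\Delta$ onto $\Prob(P)$. The positive measures on $P$ form a lattice, so $\Delta$ is a simplex. Let $\iota:Y\to\Delta$ be the continuous map sending $y$ to the class of $\delta_y$. It maps $P$ bijectively onto $\partial_e\Delta$. For $y\notin P$ the measure $\gamma\delta_y=\sum_jh_j(y)\nu_j$ is not a point mass, so $\iota^{-1}(\partial_e\Delta)=P$. As $\iota$ is a closed map, it restricts to a homeomorphism $P\to\partial_e\Delta$, and $\overline{\partial_e\Delta}=\iota(Y)$. For $y\notin P$, the measure $\mu_{\iota(y)}=\iota_*(\gamma\delta_y)$ is carried by the countable set of all $\iota(x_j)$ and $\iota(y_j)$. Proposition \ref{P:Criteria}(i) applies.
\end{proof}

\begin{theorem}\label{T:Reduction}
Let $A$ be a separable unital $C^*$-algebra such that $T(A)$ is non-empty and countably tight. The following are equivalent:
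\begin{enumerate}[(i)]
\item for each $k\geq2$ there is a uniformly tracially large cpc order zero map $M_k\to A_\infty\cap A'$;
\item every compact subset of $\partial_eT(A)$ is a McDuff set.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{L:Seq}, (i) says that $T(A)$ is a McDuff set, and this implies (ii). If (ii) holds, then every $\sigma$-tight compact set is a McDuff set by Corollary \ref{C:Tight}. By countable tightness and Proposition \ref{P:Gdelta}, $\overline{\partial_eT(A)}$ is a McDuff set. Hence so is its closed convex hull $T(A)$.
\end{proof}

\begin{theorem}\label{T:Main}
Let $A$ be a separable unital nuclear $C^*$-algebra with no non-zero finite-dimensional representations, for example a simple nonelementary one. Suppose that $T(A)$ is non-empty and countably tight, and that every compact subset of $\partial_eT(A)$ has property C. Then there are uniformly tracially large cpc order zero maps $M_k\to A_\infty\cap A'$ for all $k\geq2$. In particular, $A$ has uniform property $\Gamma$.
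\end{theorem}

\begin{proof}
Combine Lemma \ref{L:Point}, Proposition \ref{P:C} and Theorem \ref{T:Reduction}.
\end{proof}

The same proof works without nuclearity, provided that $\pi_\tau(A)''$ is a McDuff factor for each $\tau\in\partial_eT(A)$.

\begin{corollary}\label{C:Polish}
Let $P$ be a non-empty Polish space whose compact subsets have property C. There is a metrisable Choquet simplex $\Delta$ with $\partial_e\Delta\cong P$ such that the conclusion of Theorem \ref{T:Main} holds for every simple separable unital nuclear nonelementary $C^*$-algebra $A$ with $T(A)\cong\Delta$. In particular, $\partial_e\Delta$ can be any non-empty finite-dimensional Polish space, and it can be strongly infinite-dimensional.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:Haydon} and Theorem \ref{T:Main}. For the last assertion, there is a totally disconnected strongly infinite-dimensional Polish space (see \cite{P}, which builds on a construction of Rubin, Schori and Walsh). Its compact subsets are zero-dimensional.
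\end{proof}

Every metrisable Choquet simplex is the trace simplex of an algebra of this kind \cite{B}, so the corollary is never vacuous.

\begin{remark}\label{R:Toms}
Theorem \ref{T:Reduction} fails if the hypothesis on the simplex is omitted, even for nuclear algebras. Let $A$ be the non-simple AH algebra of \cite[Section 4]{T}. It has no finite-dimensional representations and fails uniform property $\Gamma$ \cite[Section 6]{T}, so (i) fails. We check that (ii) holds.

Each connecting map in \cite[Section 4]{T} is a direct sum of two maps of equal constant rank. Composing $s$ consecutive ones, further and further along the system, gives a partition of the unit of $A_\infty\cap A'$ into $2^s$ projections, each of value $2^{-s}$ on all of $T_\infty(T(A))$. Fix $k,\F,\eps$. By Lemma \ref{L:Point} and compactness, there are finitely many cpc order zero maps $\phi_j:M_k\to A$ with $\|[\phi_j,\F]\|<\eps$ and $\max_j\tau(\phi_j(1))>1-\eps$ for all $\tau\in T(A)$. The minimax theorem gives convex coefficients $t_j$, which we may take to be dyadic, with $\sum_jt_j\tau(\phi_j(1))>1-\eps$ on $T(A)$. Choose pairwise orthogonal projections $p_j\in A_\infty\cap A'$ of constant trace $t_j$. Then $\Phi=\sum_jp_j\phi_j$ is cpc and order zero, with $\|[\Phi,\F]\|<\eps$.

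Let $K\subset\partial_eT(A)$ be compact and $\tau\in T_\infty(K)$. Then $\tau|_A$ lies in $K$, so is extremal, and it dominates the positive tracial functional $\tau(p_j\,\cdot)$ on $A$. Hence $\tau(p_ja)=t_j\tau(a)$ for $a\in A$, and $\tau(\Phi(1))>1-\eps$. By Lemma \ref{L:Seq}, $K$ is a McDuff set.
\end{remark}

\begin{remark}\label{R:Open}
We do not claim that the hypotheses of Theorem \ref{T:Main} are necessary in Question \ref{Q}. In particular, we do not determine whether a compact boundary without property C can force the conclusion.

The theorem does say what a counterexample must contain. The map $\tau\mapsto\mu_\tau$ is of Baire class one, since $\tau\mapsto\mu_\tau(f)$ is upper semicontinuous for each continuous convex $f$. By Solecki's dichotomy \cite{So}, a Baire class one map $g$ between Polish spaces is either countably continuous, or satisfies $g\circ\alpha=\beta\circ\Pi$ for topological embeddings $\alpha$ and $\beta$. Here $\Pi:(\N\cup\{\infty\})^\N\to\N^\N$ is Pawlikowski's function, the countable power of a bijection from a convergent sequence with its limit onto a discrete space. So if an algebra as in Question \ref{Q} is not uniformly McDuff, then either $\partial_eT(A)$ has a compact subset without property C, or $\Pi$ embeds in this sense in the restriction of $\tau\mapsto\mu_\tau$ to $\overline{\partial_eT(A)}$.
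\end{remark}

\end{document}
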